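\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Presentation Problem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{npar}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\varGamma}
\newcommand{\La}{\varLambda}
\newcommand{\Th}{\varTheta}
\newcommand{\Si}{\varSigma}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
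\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\tr}{tr}

\title{Compact Cartan groupoids and Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to Morita equivalence, the compact Lie groupoids that carry a Cartan (multiplicative) connection. They are exactly the action groupoids of proper cocompact actions of Lie groups with compact identity component. Nothing is assumed about the curvature of the connection or the dimensions of the orbits. It follows that every compact Cartan groupoid is Morita equivalent to a compact groupoid with a flat Cartan connection, and to the action of a compact group if its base is simply connected. It also follows that every compact regular groupoid, and every compact groupoid with abelian isotropy, comes from a Lie group action. Examples show that neither the compactness nor the connection can be dispensed with.
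\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{MSC:} Primary 22A22; Secondary 53C05, 57S20, 58H05. \emph{Keywords:} proper Lie groupoid, multiplicative connection, Morita equivalence, effective representation, gerbe.}}

\tableofcontents

\section*{Introduction}

Consider the mapping torus $\G$ of a hyperbolic automorphism of the torus $\T^2=\R^2/\Z^2$, viewed as a bundle of groups over the circle. This is a compact Lie groupoid, and the suspension flow equips it with a \emph{Cartan connection}, that is, a complement to $\ker Ts$ in $T\G$ which is a subgroupoid of $T\G$. The weights of a representation of $\G$ form a finite subset of $\Z^2$ invariant under the automorphism, so they all vanish. Hence $\G$ is not Morita equivalent to the action of a compact Lie group. It is, however, Morita equivalent to the action of $\T^2\rtimes\Z$ on $\R$ by integer translations.

The example can be read backwards. An action groupoid $G\ltimes N$ has an obvious Cartan connection, tangent to the submanifolds $\{g\}\times N$. It is \emph{flat}, meaning integrable as a distribution. If the action is proper and cocompact, and $G$ has a torsion-free cocompact discrete subgroup $\varDelta$, this connection descends to a compact groupoid over $\varDelta\backslash N$. General Cartan groupoids look very different. They include the absolute parallelisms and the Riemannian metrics on arbitrary closed manifolds, their curvature does not vanish, and there is no Lie algebra of symmetries to integrate. We are concerned with the following question.

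\begin{problem}
Which proper Lie groupoids are Morita equivalent to a compact Cartan groupoid? Which of these are Morita equivalent to a flat one, or to the action of a Lie group?
\end{problem}

Trentinaglia \cite{T14} asked when a Lie groupoid admits Cartan connections and when it admits flat ones, one of his motivations being the search for global symmetries. He reduced the first question for proper groupoids to the regular case \cite{T14,T22}, and analyzed it for orbits of dimension at most two \cite{T15}. On a fixed groupoid the two questions have different answers, and the first already contains the existence problem for $G$-structures. We show that for compact groupoids, considered up to Morita equivalence, they have the same answer. Call a \emph{model} of $\G$ any Lie groupoid Morita equivalent to $\G$. Following \cite{T09}, call a representation \emph{globally effective} if every isotropy arrow that acts trivially in it also acts trivially on the normal space to the orbit.

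\begin{thm*}
For a proper Lie groupoid $\G$ with compact connected orbit space the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\G$ has a compact model with a Cartan connection;
\item[\rm(b)] $\G$ has a compact model with a flat Cartan connection;
\item[\rm(c)] $\G$ has a model $G\ltimes N$, where $G$ is a Lie group with compact identity component;
\item[\rm(d)] $\G$ has a compact model and a globally effective representation.
\end{enumerate}
\end{thm*}

The full statement, Theorem~\ref{thm:main}, adds a cohomological criterion. Condition (d) is automatic for a compact groupoid that is regular or has abelian isotropy, so all such groupoids come from Lie group actions. When the base is simply connected the group can be taken compact.

Earlier presentation theorems concern mainly compact groups. Effective orbifolds are quotients of their frame bundles. The ineffective case was studied by Henriques and Metzler \cite{HM} and settled for compact orbifolds by Pardon \cite{Par}. With isotropy of positive dimension the analogous statement is false, as the opening example shows; see \cite{LO,JM} and the introduction of \cite{Par}. Accordingly, the presentation obtained in \cite{T09} holds only modulo a bundle of ineffective groups. Our theorem says that for a compact groupoid this bundle never has to be discarded, provided that groups with infinitely many components are allowed. On the side of connections, the link between flatness and local actions is due to Blaom \cite{Bla}, and flat connections on presentations of stacks were studied by Behrend \cite{Beh}. We do not decide whether a given groupoid carries a connection, and we do not describe the space of connections on it.

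The proof runs as follows. A Cartan connection gives a globally effective representation. The kernel of this representation may be assumed to consist of tori and finite groups (\S\ref{sec:1}). The tori give rise to a class of degree three. In \S\ref{sec:2} we show that, if the groupoid is compact, this class dies in a larger local system of lattices. The monodromy of that system will supply the components of $G$. The argument starts from the nilpotence of degree two classes on a closed manifold. This idea is classical: it underlies the results of \cite{GLSW,MS} on bundles and gerbes over simply connected manifolds. For the opposite phenomenon, that decomposable classes die on compact fiber bundles, see \cite{MaMe}.

The finite groups are treated in \S\ref{sec:3}. What is needed there is an equivariant form of Pardon's theorem, related to the existence problem for twisted vector bundles raised in \cite{TXL}. We know of no published proof and include one. It borrows from \cite{KV} the idea of passing to a finite flat cover, and uses the theorems of Pardon and of Ma and Marinescu \cite{MaMa}. The pieces are assembled in \S\ref{sec:4}, and \S\ref{sec:5} tests the hypotheses.

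All manifolds are Hausdorff and second countable, and Lie groups may have countably many components. For a Lie groupoid $\G\tto M$ we write $\G^x=s^{-1}(x)$, $\G_x=t^{-1}(x)$, and $\G^x_x$ for the isotropy group; $B\G$ is the classifying space. We call $\G$ \emph{cocompact} if it is proper and its orbit space is compact and connected. A \emph{compact} groupoid is one whose manifold of arrows is compact. Representations are smooth and of finite rank, and a representation is \emph{faithful} if it is injective on every isotropy group. A \emph{lattice} is a finitely generated free abelian group.

\section{The kernel of an effective representation}\label{sec:1}

Throughout this section $\G\tto M$ is cocompact.

\begin{npar}\label{facts}
We shall use the following standard facts.

(i) Through each $x\in M$ there is a \emph{linear slice}: a transversal $S$ such that $\G|S\cong\G^x_x\ltimes S$, with $S$ a ball in the normal representation of $\G^x_x$ \cite{Zung,CS}. The restriction to $S$ of a representation $E$ is isomorphic to $S\times E_x$. Up to isomorphism, $\G$ has finitely many isotropy groups.

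(ii) One can average over $\G$. In particular, representations have invariant metrics, and differentiable cohomology with coefficients in a representation vanishes in positive degrees \cite{Cra}.

(iii) Representations, principal bundles, normal bundles of isotropy subgroups and the homotopy type of $B\G$ are Morita invariant. After pulling $\G$ back to the disjoint union of an open cover of $M$, a principal $G$-bundle with $\G$-action is given by a homomorphism $\G\to G$.

(iv) If a homomorphism $\phi:\G\to G$ to a Lie group is injective on isotropy groups, then $\G$ acts freely and properly on $M\times G$ by $g(sg,a)=(tg,\phi(g)a)$. The quotient $N$ is a $G$-manifold, and $G\ltimes N$ is a model of $\G$.
\end{npar}

The \emph{kernel} of a representation is the set $K$ of isotropy arrows that act as the identity. We call a representation \emph{toral} if it is unitary and globally effective and the identity components of the groups $K_x$ are abelian.

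\begin{lem}\label{lem:kernel}
Let $K$ be the kernel of a globally effective representation $E$. Then $K_y=K_x$ for all $y$ in a linear slice at $x$, so $K$ is a closed, normal, locally trivial bundle of compact Lie groups. Moreover $\G$ has a toral representation.
\end{lem}

\begin{proof}
On a linear slice $E=S\times E_x$, so $K_y=\G^y_y\cap K_x$. Since $K_x$ acts trivially on $S$, this equals $K_x$. The Lie algebras of the $K_x$ therefore form a vector bundle $\mathfrak k$, on which $\G$ acts by conjugation. The kernel of $E\oplus\mathfrak k$ at $x$ is the centralizer in $K_x$ of the identity component of $K_x$, and this centralizer has abelian identity component. It remains to complexify and choose an invariant metric.
\end{proof}

\begin{npar}\label{toral}
For a toral representation, the identity components $T_x$ of the groups $K_x$ form a closed normal bundle of tori $T\subset\G$. The quotient $\G'=\G/T\tto M$ is a cocompact Lie groupoid, and is compact if $\G$ is. The lattices $\La_x=\pi_1(T_x)$, with the action of $\G'$ by conjugation, form a local system $\La$ on $B\G'$.
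\end{npar}

\section{The obstruction class}\label{sec:2}

Fix a toral representation of a cocompact groupoid $\G$, and keep the notation of \ref{toral}.

\begin{npar}\label{class}
The projection $\G\to\G'$ presents a gerbe with band $T$. It therefore induces a homotopy fibration (cf.~\cite{Noo})
\begin{equation}\label{fib1}
BT_x\longrightarrow B\G\longrightarrow B\G'.
\end{equation}
The fiber is simply connected, so $B\G$ and $B\G'$ have the same local systems. For any such system $L$, the Serre spectral sequence has $E_2^{0,2}=\Hom(\La,L)$, the group of morphisms of local systems, and its odd rows vanish. The \emph{obstruction class} is
\[
h:=d_3(\mathrm{id}_\La)\in H^3(B\G';\La).
\]
By naturality $d_3\mu=\mu_*h$ for every $\mu:\La\to L$. Hence: \emph{a morphism $\mu:\La\to L$ is the restriction to the fibers of a class in $H^2(B\G;L)$ if, and only if, $\mu_*h=0$.}

We say that $h$ is \emph{effaceable} if $\mu_*h=0$ for some injective morphism $\mu$ from $\La$ to a local system of lattices. This property does not depend on the model.
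\end{npar}

\begin{prop}\label{prop:compact}
If $\G$ is compact, the obstruction class of every toral representation is effaceable.
\end{prop}

\begin{proof}
Put $B=B\G'$ and $\pi=\pi_1(B)$. The nerve of $\G'$ consists of closed manifolds, so $B$ is homotopy equivalent to a complex with finite skeleta. Thus $\pi$ is finitely generated, and cohomology with coefficients in a local system of lattices commutes with $\otimes\Q$.

The source map of $\G'$ is a proper submersion, hence a fiber bundle. The universal principal $\G'$-bundle over $B$ is then a fibration with fiber the closed manifold $F=\G'^x$, and its total space is homotopy equivalent to $M$. We obtain a homotopy fibration
\begin{equation}\label{fib2}
F\longrightarrow M\longrightarrow B.
\end{equation}
The inclusion $M\to B\G$ maps it to \eqref{fib1}, over the identity of $B$. Write $\mathcal H^q$ for the local system $H^q(F;\Q)$. For a rational local system $W$ of finite rank, the spectral sequence of \eqref{fib2} has $E_2^{p,q}(W)=H^p(B;\mathcal H^q\otimes W)$. It is natural and multiplicative in $W$.

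Let $u\in E_2^{0,2}(\La_\Q)$ be the image of $\mathrm{id}_\La$. Then $d_2u=0$, and $d_3u$ is the image of $h$. Regard $u$ as an invariant element of the commutative algebra $\mathcal H^{\mathrm{even}}\otimes\Sym\La_\Q$. It is nilpotent because $F$ has finite dimension. Let $j\geq1$ be least such that $u^j=0$, put $W=\Sym^j\La_\Q$, and define
\[
\mu:\La_\Q\longrightarrow\mathcal H^{2j-2}\otimes W,\qquad \xi\mapsto\xi\,u^{j-1}.
\]
This morphism is injective, since $u^{j-1}\neq0$ and $\mathcal H^{2j-2}\otimes\Sym\La_\Q$ is a free module over the integral domain $\Sym\La_\Q$. The Leibniz rule gives
\[
0=d_3(u^j)=j\,h\,u^{j-1}\quad\text{in }E_3^{3,2j-2}(W).
\]
The product $h\,u^{j-1}$ is represented on the second page by $\mu_*h$. Therefore
\[
\mu_*h=d_2a\quad\text{for some}\quad a\in H^1(B;\mathcal H^{2j-1}\otimes W)=\Ext^1_{\Q\pi}\bigl((\mathcal H^{2j-1})^*,W\bigr).
\]

Let $0\to W\to W'\to(\mathcal H^{2j-1})^*\to0$ be the extension classified by $a$. Its pushout along $W\to W'$ splits, so $a$ maps to zero in $E_2^{1,2j-1}(W')$. Let $\mu'$ be the composite of $\mu$ with the inclusion into $V=\mathcal H^{2j-2}\otimes W'$. By naturality of $d_2$ we have $\mu'_*h=0$ in $H^3(B;V)$.

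The modules $\mathcal H^q$ and $W$ are spanned by invariant lattices. So is $W'$: a cocycle representing $a$ has bounded denominators, because $\pi$ is finitely generated. Hence $V$ is spanned by an invariant lattice $L$, and after rescaling $L$ we may assume $\mu'(\La)\subset L$. The class $\mu'_*h\in H^3(B;L)$ is torsion, so a positive multiple of $\mu'$ kills $h$.
\end{proof}

\begin{prop}\label{prop:action}
Let $\G=G\ltimes N$ be cocompact, where the identity component $G^\circ$ is compact. Then $\G$ has a toral representation with effaceable obstruction class.
\end{prop}

\begin{proof}
Take the complexification of $TN\oplus\mathfrak g$. It is globally effective, and each $T_x$ is central in $G^\circ$. So $T_x$ maps with finite kernel into $\bar G=G/[G^\circ,G^\circ]$. The identity component of $\bar G$ is a torus. Let $L$ be its fundamental group, regarded as a $\pi_0(G)$-module.

The right invariant Maurer--Cartan form of $\bar G$ takes values in $L_\R=L\otimes\R$. It is closed, and it is a cocycle for the adjoint action. Through the simplicial de Rham complex \cite{BSS} it defines a class in $H^2(B\bar G;L_\R)$, which restricts to the tautological class on $B\bar G^\circ$. Its pullback to $B\G$ restricts on $BT_x$ to an injection $\La_x\otimes\R\to L_\R$.

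By Illman's theorem \cite{Ill}, $N$ is a finite $G$-CW complex with compact stabilizers. So $B\G$ is homotopy equivalent to a complex with finite skeleta, and $H^2(B\G;L)$ spans $H^2(B\G;L_\R)$. Injectivity is an open condition, invariant under scaling. Hence some integral class restricts to an injection $\La_x\to L$, and \ref{class} applies.
\end{proof}

\section{The case of a finite kernel}\label{sec:3}

This section is devoted to the proof of the following statement.

\begin{prop}\label{prop:finite}
Let $\G\tto M$ be cocompact. If $\G$ has a globally effective unitary representation $E$ whose kernel $K$ has finite fibers, then $\G$ has a faithful representation.
\end{prop}

It is enough to find a representation in which every $K_x$ acts faithfully, and to add it to $E$. We shall use the theorem of Pardon \cite[Theorem~1.1]{Par} in the following form. Let $\varOmega$ be a topological stack with proper diagonal and compact coarse space, which is locally the quotient of a space by a finite group. Then $\varOmega$ carries a complex vector bundle whose fibers are non-zero multiples of the regular representations of the isotropy groups.

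\subsection*{Extracting roots}

In this subsection and the next we assume that $E$ is a direct sum of invariant line bundles. By \ref{facts}(iii) we may suppose that it is given by a homomorphism $\theta:\G\to D=\U(1)^r$. Put $H_x=\theta(\G^x_x)\cong\G^x_x/K_x$.

\begin{npar}\label{roots}
By \ref{facts}(iv), $\G/K$ is Morita equivalent to an action of $D$ on a closed manifold. Embed that manifold equivariantly in a representation of $D$, by the Mostow--Palais theorem. The coordinates of the embedding give characters $\chi_1,\dots,\chi_d$ of $D$ and smooth functions $f_a:M\to\C$ such that
\begin{equation}\label{eq:f}
f_a(tg)=\chi_a(\theta g)\,f_a(sg),\qquad H_x=\bigcap_{f_a(x)\neq0}\ker\chi_a .
\end{equation}

Choose $m\geq1$ divisible by $|K_x|\cdot|\pi_0(\G^x_x)|$ for every $x$. All commutators in $\G^x_x$ lie in the finite group $K_x$, so the identity component of $\G^x_x$ is central. The transfer into a central subgroup of index $l$ is the $l$-th power map. Hence $g\mapsto g^m$ is a homomorphism from $\G^x_x$ into its identity component, and it kills $K_x$.

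Now define
\[
\Th=\{(g,\tau)\in\G\times D:\theta(g)=\tau^m\},\qquad
Z=\{(x,u)\in M\times\C^d:u_a^m=f_a(x)\text{ for all }a\}.
\]
Then $\Th\tto M$ is a cocompact Lie groupoid. It is a central extension of $\G$ by the $m$-torsion subgroup $D[m]$. The homomorphism $(g,\tau)\mapsto\tau$ is a globally effective representation of $\Th$, whose kernel $K\times\{1\}$ we identify with $K$. The projection $Z\to M$ is proper, with finite fibers $Z_x$. The groupoid $\Th$ acts on $Z$ by
\[
(g,\tau)\,(sg,u)=\bigl(tg,(\chi_a(\tau)u_a)_a\bigr).
\]

Let $\Si_x$ be the set of $m$-th powers in $\Th^x_x$. Explicitly, $\Si_x=\{(g^m,\theta g):g\in\G^x_x\}$. This is a central subgroup, and it maps isomorphically onto $H_x$. By \eqref{eq:f}, an element $(g,\tau)$ of $\Th^x_x$ fixes a point of $Z_x$ exactly when $\tau\in H_x$. Therefore
\begin{equation}\label{eq:stab}
\text{the stabilizer of every }z\in Z_x\text{ is }K_x\times\Si_x .
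\end{equation}
\end{npar}

\begin{lem}\label{lem:up}
There is a continuous $\Th$-equivariant Hermitian vector bundle $V$ over $Z$ such that $K_x$ acts faithfully on $V_z$ for all $z\in Z_x$.
\end{lem}

\begin{proof}
Let $\mathcal Z$ and $\mathcal Y$ be the topological stacks presented by $\Th\ltimes Z$ and $(\Th/K)\ltimes Z$. Let $Y$ be their common orbit space, which is compact Hausdorff. The map $\mathcal Z\to\mathcal Y$ is a gerbe with finite band. We show that it is pulled back from $Y$.

For $U\subset Y$ open, let $\varOmega(U)$ be the groupoid of those sections of this gerbe over $\mathcal Y|U$ which carry each isotropy group onto the corresponding subgroup $\Si_x$. This defines a stack $\varOmega$ over $Y$.

Such sections exist locally. Take a linear slice of $\Th$ at $x$, and a point $z\in Z_x$. The orbit of $z$ under $\Th^x_x$ is finite. So near $z$ the stack $\mathcal Z$ is presented by $(K_x\times\Si_x)\ltimes S'$, for a small neighborhood $S'$ of $z$ in the part of $Z$ above the slice. For $y$ in the slice we have $K_y=K_x$ by Lemma~\ref{lem:kernel}, and $\Si_y\subset\Si_x$ because these are sets of $m$-th powers. By \eqref{eq:stab}, the stabilizer in $\Si_x$ of a point of $S'$ above $y$ is $\Si_y$. Thus $\Si_x\ltimes S'$ presents $\mathcal Y$ near $z$, and its inclusion is a section of the required kind.

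Let $a,b\in\varOmega(U)$. The sheaf of isomorphisms from $a$ to $b$ is a finite covering of $\mathcal Y|U$. An isotropy element $\eta$ of $\mathcal Y$ acts on its fiber by $\varphi\mapsto b(\eta)\,\varphi\,a(\eta)^{-1}$. This action is trivial. Indeed, conjugation by $\varphi$ preserves the subgroups $\Si_x$, and these project isomorphically onto the isotropy groups of $\mathcal Y$, so $\varphi\,a(\eta)\,\varphi^{-1}=b(\eta)$. In the charts above, a finite covering with trivial isotropy action is trivial near $z$. Hence the covering descends to a finite covering of $U$.

It follows that $\varOmega$ is a gerbe over $Y$, locally of the form $U\times BK_x$, and that its pullback to $\mathcal Y$ is $\mathcal Z$. The resulting morphism $\mathcal Z\to\varOmega$ maps each $K_x$ isomorphically onto an isotropy group. Pull back the vector bundle given by Pardon's theorem, and average a metric on it.
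\end{proof}

\subsection*{Pushing forward}

The cover $Z\to M$ is branched and $V$ is only continuous, so we cannot take a direct image. Instead we describe $V$ by integral operators, and approximate their kernels by polynomials in $u$.

\begin{lem}\label{lem:down}
There is a representation of $\G$ in which every $K_x$ acts faithfully.
\end{lem}

\begin{proof}
Choose a smooth, left invariant family of positive densities on the fibers $\Th_x$. Choose compactly supported continuous sections $v_1,\dots,v_n$ of $V$ which span $V$ at some point of each orbit. The groupoid $\Th$ acts by left translation on the Hilbert spaces $\mathcal L_x=L^2(\Th_x)\otimes\C^n$. For $z\in Z_x$ define
\[
J_z:V_z\to\mathcal L_x,\qquad (J_zv)_i(k)=\langle k^{-1}v,\,v_i(k^{-1}z)\rangle .
\]
These maps are injective and equivariant. The operators $J_z^*J_z$ form a continuous, invariant, positive definite endomorphism of $V$. As $Y$ is compact, their eigenvalues are at least $2\varepsilon$ for some $\varepsilon>0$. Thus $P_z=J_zJ_z^*$ is self-adjoint, has image isomorphic to $V_z$, and has spectrum in $\{0\}\cup[2\varepsilon,\infty)$. Its integral kernel is $p(k^{-1}k',k^{-1}z)$, where
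\[
p_{ij}(\gamma,z')=\langle\gamma\,v_j(\gamma^{-1}z'),\,v_i(z')\rangle\qquad(\gamma\in\Th,\ z'\in Z_{t\gamma}).
\]
The function $p$ is continuous, and it has compact support because $\Th$ is proper.

On a finite fiber $Z_x$ every function is a polynomial in $u$. Since $Z\to M$ is proper, a partition of unity on $\Th$ shows that $p$ is a uniform limit of finite sums
\[
q\bigl(\gamma,(t\gamma,u)\bigr)=\sum_\alpha q_\alpha(\gamma)\,u^\alpha ,
\]
where the $q_\alpha$ are smooth matrix valued functions supported in a fixed compact subset of $\Th$. Let $Q_z$ be the operator with kernel $q(k^{-1}k',k^{-1}z)$. By Schur's test we may choose $q$ so that $\|Q_z-P_z\|<\varepsilon$ for all $z$. Then no operator on the segment from $P_z$ to $Q_z$ has spectrum on the line $\operatorname{Re}\zeta=\varepsilon$. These operators commute with $K_x$. So the spectral subspace of $Q_z$ for the half-plane $\operatorname{Re}\zeta>\varepsilon$ is isomorphic to $V_z$ as a $K_x$-module.

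Write $\tau_k$ for the $D$-component of $k\in\Th$, and $\chi^\alpha=\prod_a\chi_a^{\alpha_a}$. For $z=(x,u)$ we have $Q_z=\sum_\alpha u^\alpha Q_{\alpha,x}$, where $Q_{\alpha,x}$ has the smooth, compactly supported kernel $\chi^\alpha(\tau_k)^{-1}q_\alpha(k^{-1}k')$. The algebras
\[
R_x=\C[X_1,\dots,X_d]\big/\bigl(X_a^m-f_a(x)\bigr)_a
\]
form a smooth vector bundle of rank $m^d$. By \eqref{eq:f}, $\Th$ acts on it by $\gamma\cdot X_a=\chi_a(\tau_\gamma)^{-1}X_a$, and $K$ acts trivially. Consider the compact operators
\[
\mathbf Q_x=\sum_\alpha Q_{\alpha,x}\otimes X^\alpha\quad\text{on}\quad\mathcal L_x\otimes R_x .
\]
Transport along an arrow $\gamma$ multiplies $Q_\alpha$ by $\chi^\alpha(\tau_\gamma)$ and $X^\alpha$ by its inverse. So the family $\mathbf Q$ is invariant.

The algebra $R_x$ has a filtration by ideals with one-dimensional quotients, on each of which $X$ acts through a point of $Z_x$. With respect to it $\mathbf Q_x$ is block triangular, and its diagonal blocks are operators $Q_z$. Hence its spectrum avoids the line $\operatorname{Re}\zeta=\varepsilon$. Its spectral subspace $V'_x$ for $\operatorname{Re}\zeta>\varepsilon$ is finite-dimensional. As a $K_x$-module, $V'_x$ is a non-empty direct sum of modules $V_z$, so it is faithful.

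Locally in $x$, the kernels of the $\mathbf Q_x$ are supported in a region over which the submersion $t:\Th\to M$ is a product. There $\mathbf Q_x$ is a smooth family of smoothing operators on a fixed space. The spectral projections are contour integrals of the resolvent around non-zero eigenvalues, so they too have smooth kernels depending smoothly on $x$. Therefore $V'$ is a smooth representation of $\Th$.

Finally, decompose $V'$ under the characters of the central subgroup $D[m]$. Extend each character to a character $\psi$ of $D$, and twist the corresponding summand by $\psi(\tau)^{-1}$. This leaves the action of $K$ unchanged and makes $D[m]$ act trivially. The result is a representation of $\G=\Th/D[m]$.
\end{proof}

\subsection*{Reduction to line bundles}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $\Fl\to M$ be the bundle of complete flags in $E$. The groupoid $\G\ltimes\Fl$ is cocompact. The pullback of $E$ to it is a sum of invariant line bundles. It is globally effective, with kernel the pullback of $K$, since $K$ acts trivially on the fibers of $\Fl$. By Lemma~\ref{lem:down} there is a smooth $\G$-equivariant Hermitian vector bundle $V$ on $\Fl$ on which the groups $K_x$ act faithfully. By averaging, equip $V$ with an invariant unitary connection along the fibers of $\Fl\to M$.

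Let $\mathcal A$ be the fiberwise anticanonical bundle. It is positive, and its curvature defines invariant K\"ahler metrics on the fibers. Consider the spin$^c$ Dirac operators
\[
D^+_{x}:\Omega^{0,\mathrm{even}}(\Fl_x;V\otimes\mathcal A^l)\longrightarrow\Omega^{0,\mathrm{odd}}(\Fl_x;V\otimes\mathcal A^l).
\]
By \cite[Theorem~1.1]{MaMa}, $D^+_x$ is surjective for $l$ large. The threshold, which comes from the Lichnerowicz formula, depends only on bounds for the curvatures. It is therefore uniform for $x$ in a compact set meeting every orbit, and by invariance for all $x$. For such $l$ the kernels of the $D^+_x$ form a smooth representation of $\G$.

The group $K_x$ acts trivially on $\Fl_x$ and on $\mathcal A$. So $D^+_x$ splits according to the $K_x$-isotypic summands of $V|\Fl_x$. By the index theorem, each non-zero summand has positive index for $l$ large, and these indices are locally constant in $x$. Hence, for $l$ large, every $K_x$ acts faithfully on $\ker D^+_x$.
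\end{proof}

\section{The presentation theorem}\label{sec:4}

\begin{thm}\label{thm:main}
For a cocompact Lie groupoid $\G$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\G$ has a compact model with a Cartan connection;
\item[\rm(b)] $\G$ has a compact model with a flat Cartan connection;
\item[\rm(c)] $\G$ has a model $G\ltimes N$, where $G$ is a Lie group with compact identity component;
\item[\rm(d)] $\G$ has a compact model and a globally effective representation;
\item[\rm(e)] $\G$ has a toral representation whose obstruction class is effaceable.
\end{enumerate}
When they hold, the obstruction class of every toral representation is effaceable. Moreover, in {\rm(c)} one can take $G$ to have a homomorphism to some $\GL(k,\Z)$ with compact kernel, and a torsion-free cocompact discrete subgroup.
\end{thm}

\begin{proof}
That (b) implies (a) is trivial. If $\eta$ is the horizontal lift of a Cartan connection, then $Tt\circ\eta$ is a representation on the tangent bundle of the base. It induces the normal representations of the isotropy groups, so it is globally effective. Thus (a) implies (d). By Lemma~\ref{lem:kernel} and Proposition~\ref{prop:compact}, (d) implies (e), and does so for every toral representation. By Proposition~\ref{prop:action}, (c) implies (e). We now assume (e), and prove the refined form of (c) and then (b). Let $E$ be the toral representation, and $\mu:\La\to L_0$ an injection with $\mu_*h=0$.

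\smallskip
\emph{Step 1: a homomorphism to an affine group.} Choose $m\geq3$ such that $m\,(L_0\cap\mu\La_\Q)\subset\mu\La$, and put $L=\mu\La+mL_0$. Then $L\cap\mu\La_\Q=\mu\La$. So $\mu$ induces an equivariant \emph{embedding} of torus bundles $\iota:T\to L_\R/L$. The morphism $m\mu:\La\to L$ is the composite of $\mu$ with $m:L_0\to L$, so it kills $h$. By \ref{class} it is the restriction of a class in $H^2(B\G;L)$.

Let $k$ be the rank of $L$, and put $\Aff=\T^k\rtimes\GL(k,\Z)$, with $\T^k$ written additively. By Lemma~\ref{lem:torsor}, after changing the model, $L$ is trivialized over $M$ and there is a homomorphism
\[
(\beta,\lambda):\G\longrightarrow\Aff
\]
such that $\lambda$ is the action of $\G$ on $L$ and $\beta|T=m\iota$.

\smallskip
\emph{Step 2: a homomorphism injective on isotropy.} Let
\[
\tilde\G=\{(g,a)\in\G\times\T^k:\ ma=\beta(g)\}
\]
be the pullback of the covering homomorphism $\Aff\to\Aff$, $(a,\lambda)\mapsto(ma,\lambda)$. It is a cocompact Lie groupoid, and an extension of $\G$ by $A\times M$, where $A$ is the $m$-torsion subgroup of $\T^k$. It comes with the homomorphism $\phi:\tilde\G\to\Aff$, $(g,a)\mapsto(a,\lambda(g))$.

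Regard $E$ as a representation of $\tilde\G$. It is globally effective, and the identity components of its kernel form the bundle $\tilde T=\{(z,\iota z):z\in T\}$. So Proposition~\ref{prop:finite} applies to $\tilde\G/\tilde T$. After one more change of model we get a homomorphism $\rho:\tilde\G\to\U(n)$ whose kernel on each isotropy group is $\tilde T_x$. Since $\iota$ is an embedding, $\phi$ is injective on $\tilde T_x$. Thus
\[
(\rho,\phi):\tilde\G\longrightarrow G_0:=\U(n)\times\Aff
\]
is injective on isotropy groups. By \ref{facts}(iv), $\tilde\G$ has a model $G_0\ltimes N_0$.

\smallskip
\emph{Step 3: the group $G$.} In this model $A\times M$ becomes a normal bundle of finite subgroups of $G_0$. The restriction of $\phi$ to $A$ is the inclusion of a normal subgroup of $\Aff$. So each of these finite subgroups is the graph of a homomorphism $A\to\U(n)$. Let $A_0$ be one of them, and $G_1$ its normalizer in $G_0$. By Lemma~\ref{lem:divide}, $\G$ has a model $G\ltimes N$ with $G=G_1/A_0$.

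The projection to $\GL(k,\Z)$ induces a homomorphism on $G$ with compact kernel. In particular $G^\circ$ is compact. Let $\varDelta\subset\GL(k,\Z)\subset G_0$ be the group of matrices congruent to $1$ modulo $m$. It centralizes $A_0$ and meets it trivially, so it is a discrete subgroup of $G$. It has finite index in $\GL(k,\Z)$, so it is cocompact in $G$. It is torsion-free by Minkowski's lemma, because $m\geq3$. This proves (c) in its refined form.

\smallskip
\emph{Step 4: the flat model.} The action of $G$ on $N$ is proper and cocompact. The stabilizers in $\varDelta$ are therefore finite, hence trivial, and $\varDelta\backslash N$ is a closed manifold. Let $\varDelta\times\varDelta$ act on $G\times N$ by
\[
(\delta_1,\delta_2)(g,y)=(\delta_1g\delta_2^{-1},\delta_2y).
\]
The quotient is a Lie groupoid over $\varDelta\backslash N$, whose pullback to $N$ is $G\ltimes N$. So it is a model of $\G$. It is proper with compact base, hence compact. The distribution tangent to the submanifolds $\{g\}\times N$ is invariant under $\varDelta\times\varDelta$, and descends to a flat Cartan connection. This proves (b).
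\end{proof}

\begin{cor}\label{cor:classes}
Let $\G$ be a compact Lie groupoid with connected orbit space. Then $\G$ satisfies the conditions of Theorem~\ref{thm:main} in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\G$ is regular;
\item[\rm(ii)] the isotropy groups act trivially on their Lie algebras, for instance they are abelian;
\item[\rm(iii)] the orbits have codimension at most two.
\end{enumerate}
\end{cor}

\begin{proof}
We verify (d). In case (i) the normal spaces to the orbits form a globally effective representation. Case (ii) is Lemma~\ref{lem:abelian}. In case (iii) a globally effective representation exists by the main result of \cite{T09}.
\end{proof}

\begin{cor}\label{cor:finite}
Let $\G\tto M$ be a compact Lie groupoid which has a Cartan connection, or is as in Corollary~\ref{cor:classes}. Suppose that $M$ is connected and that every homomorphism $\pi_1(M)\to\GL(k,\Z)$ has finite image; for instance, $\pi_1(M)$ is finite. Then $\G$ is Morita equivalent to the action of a compact Lie group on a closed manifold. In particular it has a faithful representation.
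\end{cor}

\begin{proof}
Take $G\ltimes N$ as in the last assertion of the theorem. Replace $N$ by one of its components, and $G$ by the open subgroup that preserves this component. Then $\pi_1(B\G)\to\pi_0(G)$ is onto. The source fibers of $\G$ have finitely many components, so the image of $\pi_1(M)$ has finite index in $\pi_1(B\G)$. Hence the image of $G$ in $\GL(k,\Z)$ is finite, and $G$ is compact.
\end{proof}

\section{Examples}\label{sec:5}

\begin{exmp}[The model must be allowed to change]
Cartan connections on the pair groupoid of a manifold correspond to absolute parallelisms. For a flat one, the leaves are graphs of local automorphisms of the parallelism, and these act transitively. The structure functions are then constant, so the manifold is a Lie group if it is closed and simply connected. Thus the pair groupoid of $S^7$ has Cartan connections, but no flat one.
\end{exmp}

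\begin{exmp}[Compactness is needed]
Let $W$ be a closed connected manifold. Let $\G$ be a central extension by $\U(1)$ of the groupoid of an open cover of $W$, with Dixmier--Douady class $h\in H^3(W;\Z)$. This is a proper groupoid with orbits of dimension zero, so it has a Cartan connection \cite[\S1]{T15}. The trivial representation is toral, and its obstruction class is $\pm h$.

If $W=S^3$ and $h\neq0$, every local system is constant and $h$ is not effaceable. So this Cartan groupoid satisfies none of the conditions of the theorem, and has no compact model at all.

If $W=\T^3$ and $h=xyz$ is the product of the three generators of $H^1$, let $0\to\Z\to L\to\Z\to0$ be the extension of local systems classified by $z$. Its connecting homomorphism sends $xy$ to $\pm h$, so $h$ dies in $L$. Hence $\G$ comes from a Lie group action. The group cannot be compact: in a faithful representation, the determinant of a summand of non-zero weight would show that $h$ is torsion. Thus $G$ may have to be non-compact even when $\La$ has no monodromy.
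\end{exmp}

\begin{exmp}[The connection is needed]
We construct a compact groupoid with no globally effective representation. None of its models has a Cartan connection, and in particular none is an action groupoid.

Let $G=\Sp(1)\times\Sp(1)$ act on the unit sphere $S^8\subset\HH\oplus\HH\oplus\R$ by
\[
(a,b)(y,z,r)=(ayb^{-1},bz,r).
\]
The pole $o=(0,0,1)$ is fixed. The points $p_1=(0,1,0)$ and $p_2=(1,0,0)$ have stabilizers $H_1=\{(a,1)\}$ and $H_2=\{(a,a)\}$. In both cases the normal representation is $\HH\oplus\R$, with $\Sp(1)$ acting on $\HH$ by left multiplication and the positive real axis pointing along the meridian towards $o$. Both principal bundles $G\to G/H_i\cong S^3$ are trivial. So over disjoint invariant tubular neighborhoods of the two orbits, $G\ltimes S^8$ is isomorphic to the same groupoid: the product of the pair groupoid of $S^3$ with $\Sp(1)\ltimes O$, where $O$ is the open unit ball in $\HH\oplus\R$.

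Remove the two orbits, and glue the punctured neighborhoods by the equivariant map $v\mapsto(1-|v|)\,v/|v|$ of $O\smallsetminus\{0\}$. The result is a compact Lie groupoid $\G$ over a closed $8$-manifold. The meridians from $o$ to $p_1$ and to $p_2$ join into a loop at $o$. A group $\Sp(1)$ fixes this loop pointwise, and it is embedded in $G=\G^o_o$ as $H_1$ at one end and as $H_2$ at the other.

Let $E$ be any representation of $\G$. Its isomorphism class as an $\Sp(1)$-module is constant along the loop, so $E_o|H_1\cong E_o|H_2$. The two simple ideals of $\mathfrak g$ are orthogonal for the trace form of $E_o$. Hence, for $X\in\mathfrak{sp}(1)$,
\[
\tr(X,0)^2=\tr(X,X)^2=\tr(X,0)^2+\tr(0,X)^2 .
\]
So the second factor of $G$ acts trivially on $E_o$. It acts non-trivially on the normal space $T_oS^8$, so $E$ is not globally effective.
\end{exmp}

\appendix
\section{Technical complements}

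\paragraph{I.} The first two lemmas were used in the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:torsor}
Let $\G$ be proper, $L$ a local system of lattices of rank $k$ on $B\G$, and $c\in H^2(B\G;L)$. Then some model of $\G$, over whose base $L$ is trivialized, has a homomorphism $(\beta,\lambda)$ to $\T^k\rtimes\GL(k,\Z)$ with the following properties. The component $\lambda$ is the action on $L$. For every torus $T'$ in an isotropy group, $\beta|T'$ induces on fundamental groups the homomorphism $c|BT'\in\Hom(\pi_1T',\Z^k)$.
\end{lem}

\begin{proof}
On the nerve $\G_\bullet$ consider the exact sequence of sheaves $0\to L\to\underline{L_\R}\to\underline{L_\R/L}\to0$, where underlining denotes smooth sections. The middle sheaf has no higher cohomology, by \ref{facts}(ii). So
\[
H^1(\G_\bullet;\underline{L_\R/L})\cong H^2(\G_\bullet;L)=H^2(B\G;L).
\]
The group on the left classifies $\G$-equivariant torsors under the torus bundle $L_\R/L$. Take the torsor corresponding to $c$, and pass to a model over whose base both $L$ and the torsor are trivial. The action on the torsor is then the required homomorphism. The last assertion follows by naturality, since for the group $T'$ the displayed isomorphism is the usual one, $\Hom(T',\T^k)\cong H^2(BT';\Z^k)$, up to a universal sign.
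\end{proof}

\begin{lem}\label{lem:divide}
Let $G_0\ltimes N_0$ be cocompact, and let $\mathcal B$ be a closed, normal, locally trivial bundle of finite isotropy subgroups. Let $A_0\subset G_0$ be one of its fibers, and $G_1$ the normalizer of $A_0$. Then $N=\{y:\mathcal B_y=A_0\}$ is a submanifold of $N_0$, and $(G_1/A_0)\ltimes N$ is a model of $(G_0\ltimes N_0)/\mathcal B$.
\end{lem}

\begin{proof}
Let $S$ be a slice at $y$ for the action, and $H$ the stabilizer of $y$. For $y'\in S$ the groups $\mathcal B_{y'}$ are the images of a continuous family of homomorphisms $\mathcal B_y\to H$. Nearby homomorphisms between compact Lie groups are conjugate, and $\mathcal B_y$ is normal in $H$. So $\mathcal B_{y'}=\mathcal B_y$. On the tube $G_0\times_HS$, therefore, the fiber of $\mathcal B$ at $[g,y']$ is $g\mathcal B_yg^{-1}$.

Since the orbit space is connected, all the fibers are conjugate to $A_0$. The map $y\mapsto\mathcal B_y$ is thus a smooth equivariant map $N_0\to G_0/G_1$, and $N_0=G_0\times_{G_1}N$. Hence $G_1\ltimes N$ is a model of $G_0\ltimes N_0$, in which $\mathcal B$ is the constant bundle $A_0\times N$.
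\end{proof}

\paragraph{II.} The last lemma was used in Corollary~\ref{cor:classes}.

\begin{lem}\label{lem:abelian}
A cocompact groupoid $\G\tto M$ whose isotropy groups act trivially on their Lie algebras has a globally effective representation.
\end{lem}

\begin{proof}
Call a vector valued $1$-form on $\G$ \emph{additive} if it is a homomorphism from the groupoid $T\G$ to the additive group of its values.

Let $S$ be a linear slice at $x$, let $U$ be its saturation, and put $G=\G^x_x$. Then $t:P=s^{-1}(S)\to U$ is a principal $G$-bundle, on which $\G|U$ acts freely from the left. A principal connection $\omega$ on $P$ is $G$-invariant, because the adjoint action is trivial. On $(\G|U)\times_UP$, take the difference between the pullbacks of $\omega$ along the action and along the projection to $P$. It is $G$-basic. So it descends to an additive $\mathfrak g$-valued form on $\G|U$, which is injective on every isotropy Lie algebra. Multiply by invariant cut-off functions and take a finite direct sum. This gives an additive form $\vartheta\in\Omega^1(\G;\R^l)$ which is injective on all isotropy Lie algebras.

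The map $(Tt,\vartheta)$ then embeds the Lie algebroid $\ker Ts|M$ in $TM\oplus\R^l$. Let $E$ be the quotient bundle. For $g\in\G$ put
\[
g\cdot[v,w]=[Tt(\xi),\,w+\vartheta(\xi)],\qquad\text{where }\xi\in T_g\G\text{ and }Ts(\xi)=v .
\]
By additivity this is independent of the choices and defines a representation. Each $E_x$ maps equivariantly onto the normal space at $x$, so $E$ is globally effective.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Beh} K.~Behrend. On the de Rham cohomology of differential and algebraic stacks. \emph{Adv. Math.} 198 (2005).
\bibitem{Bla} A.~D. Blaom. Geometric structures as deformed infinitesimal symmetries. \emph{Trans. Amer. Math. Soc.} 358 (2006).
\bibitem{BSS} R.~Bott, H.~Shulman, and J.~Stasheff. On the de Rham theory of certain classifying spaces. \emph{Adv. Math.} 20 (1976).
\bibitem{Cra} M.~Crainic. Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes. \emph{Comment. Math. Helv.} 78 (2003).
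\bibitem{CS} M.~Crainic and I.~Struchiner. On the linearization theorem for proper Lie groupoids. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013).
\bibitem{GLSW} M.~J. Gotay, R.~Lashof, J.~\'Sniatycki, and A.~Weinstein. Closed forms on symplectic fibre bundles. \emph{Comment. Math. Helv.} 58 (1983).
\bibitem{HM} A.~Henriques and D.~S. Metzler. Presentations of noneffective orbifolds. \emph{Trans. Amer. Math. Soc.} 356 (2004).
\bibitem{Ill} S.~Illman. Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion. \emph{J. Reine Angew. Math.} 524 (2000).
\bibitem{JM} B.~Jelenc and J.~Mr\v cun. Homotopy sequence of a topological groupoid with a basegroup and an obstruction to presentability of proper regular Lie groupoids. arXiv:1206.5763.
\bibitem{KV} A.~Kresch and A.~Vistoli. On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map. \emph{Bull. London Math. Soc.} 36 (2004).
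\bibitem{LO} W.~L\"uck and B.~Oliver. The completion theorem in $K$-theory for proper actions of a discrete group. \emph{Topology} 40 (2001).
\bibitem{MaMa} X.~Ma and G.~Marinescu. The spin$^c$ Dirac operator on high tensor powers of a line bundle. \emph{Math. Z.} 240 (2002). arXiv:math/0111138.
\bibitem{MaMe} V.~Mathai and R.~B. Melrose. Index and small bundle gerbes. arXiv:2306.13234.
\bibitem{MS} M.~Murray and D.~Stevenson. A note on bundle gerbes and infinite-dimensionality. arXiv:1007.4922.
\bibitem{Noo} B.~Noohi. Fibrations of topological stacks. \emph{Adv. Math.} 252 (2014).
\bibitem{Par} J.~Pardon. Enough vector bundles on orbispaces. \emph{Compos. Math.} 158 (2022). arXiv:1906.05816.
\bibitem{T09} G.~Trentinaglia. A note on the global structure of proper Lie groupoids in low codimensions. arXiv:0907.2856.
\bibitem{T14} G.~Trentinaglia. A fast convergence theorem for nearly multiplicative connections on proper Lie groupoids. arXiv:1403.2071.
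\bibitem{T15} G.~Trentinaglia. Regular Cartan groupoids and longitudinal representations. arXiv:1508.00489.
\bibitem{T22} G.~Trentinaglia. Proper Cartan groupoids: reduction to the regular case. arXiv:2210.00323.
\bibitem{TXL} J.-L. Tu, P.~Xu, and C.~Laurent-Gengoux. Twisted $K$-theory of differentiable stacks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 37 (2004).
\bibitem{Zung} N.~T. Zung. Proper groupoids and momentum maps: linearization, affinity, and convexity. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 39 (2006).
\end{thebibliography}
}
\end{document}
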